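\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Conj}[Theo]{Conjecture}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Ex}[Theo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bs}{Bs}

\title{Base loci of jet bundles on general complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

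\begin{document}
\maketitle

\begin{abstract}
We determine the stable and augmented base loci of every polynomial jet bundle on a general complete intersection of large multidegree in $\P^N$. In codimension $c$, both loci consist of the linear forms supported on a subscheme of length less than $N/c$. This gives a necessary and sufficient condition for ampleness. We deduce the exact base locus of the Green--Griffiths jet differentials. We also show that, in the whole range proposed by Diverio and Trapani, the bundles of invariant jet differentials have ample subbundles of almost full rank.
\end{abstract}

\section{Introduction}

\subsection{Positivity of cotangent and jet bundles}

Let $X\subset\P^N$ be a smooth complete intersection of dimension $n\geq1$ and codimension $c=N-n\geq1$. Differential equations for the entire curves in $X$ come from sections of bundles built out of jets of functions. The standard examples are the Schur powers $S^\lambda\Omega_X$, the Green--Griffiths bundles $E^{GG}_{k,m}$, and their subbundles $E_{k,m}$ of invariant jet differentials \cite{Dem97}. In small codimension, their positivity is limited by a vanishing theorem.

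\begin{Theo}[Br\"uckmann--Rackwitz \cite{BR90}]\label{BR}
Let $\lambda$ be a non-empty Young diagram whose first $c$ columns contain fewer than $n$ boxes in total. Then $H^0(X,S^\lambda\Omega_X)=0$.
\end{Theo}

Thus $\Omega_X$ is not ample if $c<n$. Diverio \cite{Div08} deduced that $X$ has no jet differentials of order $k<N/c-1$. One may hope that these are the only obstructions when $X$ is general of large multidegree. For the cotangent bundle this was conjectured by Debarre \cite{Deb05}.

\begin{Theo}[Xie \cite{Xie18}, Brotbek--Darondeau \cite{BD18}]
If $c\geq n$, a general complete intersection of large multidegree has ample cotangent bundle.
\end{Theo}

Etesse \cite{Ete21} extended this result to the Schur powers of $\Omega_X$, in the optimal codimension. For higher jets, the following statement was proposed.

\begin{Conj}[Diverio--Trapani \cite{DT10}]\label{DT}
On a very general complete intersection of large multidegree, $E_{k,m}$ is ample for $k\geq N/c-1$ and $m\gg0$.
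\end{Conj}

Building on Brotbek's work on hypersurfaces \cite{Bro17}, Deng \cite{Den20} proved a weaker property in this range, called almost $k$-jet ampleness. It controls the points of $\P(E_{k,m})$ that come from regular jets, and these form a small part of $\P(E_{k,m})$. Diverio \cite{Div26} has recently found obstructions to the ampleness of $E_{k,m}$ and stressed the role of the weight $m$.

These statements are instances of one problem: \emph{which bundles built from jets are ample on a general complete intersection, and where do the others fail to be ample?} Such a bundle is filtered by Schur powers of $\Omega_X$. The filtration does not settle the matter, since a non-split extension can be ample when its subbundle is not.

\subsection{Results}

We solve this problem for all \emph{polynomial jet bundles} $E_X$. These are the natural subquotients of direct sums of positive tensor powers of the bundle with fibres $\m_x/\m_x^{s+1}$ (Definition \ref{def:module}). All the bundles above are of this kind.

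A non-zero linear form $\phi$ on the fibre of $E_X$ at $x$ depends on functions only through their restriction to a finite subscheme supported at $x$. There is a smallest such subscheme, and we call its length the \emph{length} $\ell(\phi)$ of $\phi$ (Definition \ref{def:length}).

\begin{Main}[Theorem \ref{thm:base}]
Fix $N$, $c$ and a type $E$ of polynomial jet bundle. There is an integer $d_0$ such that, for all $d_1,\dots,d_c\geq d_0$, a general complete intersection $X\subset\P^N$ of multidegree $(d_1,\dots,d_c)$ satisfies
\[
\B\bigl(\O_{\P(E_X)}(1)\bigr)=\B_+\bigl(\O_{\P(E_X)}(1)\bigr)=\bigl\{[\phi]\ ;\ \ell(\phi)<N/c\bigr\}.
\]
\end{Main}

The irreducible natural quotients of $E_X$ are Schur powers of $\Omega_X$. They alone decide ampleness.

\begin{Main}[Theorem \ref{thm:ample}]
For $X$ as in Theorem A, the bundle $E_X$ is ample if and only if, for each of its natural quotients $S^\lambda\Omega_X$, the diagram $\lambda$ has at least $n/c$ rows.
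\end{Main}

For Green--Griffiths differentials we obtain the base locus in the whole jet space, singular jets included.

\begin{Main}[Theorem \ref{thm:GG}]
Fix $k$, and let $X$ be general of large multidegree. All jet differentials of order $k$ vanishing on an ample divisor are zero on a $k$-jet $\gamma:(\C,0)\to(X,x)$ if and only if the algebra $\gamma^*\O_{X,x}\subset\C[t]/(t^{k+1})$ has dimension less than $N/c$.
\end{Main}

Finally, the bound in Conjecture \ref{DT} is exact, in every codimension, for the existence of ample subbundles.

\begin{Main}[Theorem \ref{thm:inv}]
Let $k\geq N/c-1$ and $\eta>0$, and let $X$ be general with all degrees large in terms of $N$, $k$ and $\eta$. Then the subbundle of $E_{k,k(k+1)/2}$ spanned by Wronskians is ample. Moreover, for every large $m$, the bundle $E_{k,m}$ has an ample subbundle of rank at least $(1-\eta)\rk E_{k,m}$. If $k<N/c-1$, no non-zero subbundle of any $E_{k,m}$ is ample.
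\end{Main}

No relation between the degrees $d_j$ is required. The bound $d_0$ is explicit, but it is very large and depends on $E$. Theorem D makes no claim about the full bundle $E_{k,m}$. For given $k$ and $m$, Theorem B reduces its ampleness to a finite computation in representation theory, which we do not carry out.

The positivity argument follows a strategy of Brotbek and Darondeau \cite{BD18}, also used in \cite{Bro17,Den20,Ete21}. One specializes to equations of Fermat type with variable coefficients, shows that an auxiliary polynomial system has finitely many solutions, and uses the openness of ampleness. We add three ingredients. The length is expressed as the rank of a natural pairing, which reduces every jet bundle to a single exterior power. We estimate arbitrary quotients of the bundle of jets of functions, not only those coming from germs of curves. We also use two scales of exponents, which makes the degrees independent of each other.

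\subsection{Organization of the paper}

Section \ref{sec:rep} introduces polynomial jet modules and the length. Section \ref{sec:pos} proves the positivity of exterior powers of the bundle of jets, for complete intersections in any projective manifold. Theorems A and B are proved in Section \ref{sec:base}, and Theorems C and D in Section \ref{sec:app}.

\section{Some representation theory}\label{sec:rep}

\subsection{Polynomial jet modules}

Fix $n,s\geq1$. Let $A=\C[z_1,\dots,z_n]/(z_1,\dots,z_n)^{s+1}$, let $M$ be its maximal ideal, and put $V=M/M^2$. An algebra endomorphism $f$ of $A$ is determined by the elements $f_i=f(z_i)$, so that $\End(A)=M^n$. The group $G=\Aut(A)$ is a dense open subset of $M^n$. Left multiplication by $G$ is the diagonal linear action on $M^n$. We have $G=\GL_n\ltimes U$, where $\GL_n$ acts by linear substitutions and $U$ is unipotent.

\begin{Def}\label{def:module}
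A \emph{polynomial jet module} of order $s$ is a $G$-module which is a subquotient of a finite direct sum of modules $M^{\otimes q}$ with $q\geq1$.
\end{Def}

Let $X$ be a smooth variety of dimension $n$. The isomorphisms $A\to\O_{X,x}/\m_x^{s+1}$ form a principal $G$-bundle on $X$. We write $E_X$ for the vector bundle associated with a $G$-module $E$. Thus $M_X$ has fibres $\m_x/\m_x^{s+1}$, and $V_X=\Omega_X$. A \emph{natural} subbundle or quotient of $E_X$ is one that comes from a submodule or a quotient of $E$.

Let $E$ be a polynomial jet module. As a $\GL_n$-module, $E$ is a direct sum of Schur modules $S^\lambda V$ with $\lambda$ non-empty. Since $U$ is normal and unipotent, these are also its composition factors as a $G$-module.

By density, a $G$-submodule of a sum of modules $M^{\otimes q}$ is stable under $\End(A)$. Hence $\End(A)$ acts on $E$, and all $G$-morphisms commute with this action. For $e\in E$, the map
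\[
\Phi_e:M^n\longrightarrow E,\qquad f\longmapsto f\cdot e,
\]
is polynomial and $G$-equivariant, and $\Phi_e(0)=0$. The largest degree of the maps $\Phi_e$ is called the \emph{degree} of $E$.

\begin{Ex}\label{ex:GG}
Take $s=k$. Let $E^{GG}_{k,m}$ be the space of polynomials of weighted degree $m\geq1$ in the derivatives $\gamma_i^{(j)}(0)$, $1\leq j\leq k$, of a germ $\gamma:(\C,0)\to(\C^n,0)$. Here $\gamma_i^{(j)}(0)$ has weight $j$. This space is spanned by the images of the equivariant maps
\[
g_1\otimes\dots\otimes g_q\longmapsto\Bigl(\gamma\mapsto\prod_{i=1}^q(g_i\circ\gamma)^{(j_i)}(0)\Bigr),\qquad 1\leq j_i\leq k,\quad \sum j_i=m.
\]
It is therefore a polynomial jet module. The action is $(f\cdot P)(\gamma)=P(f\circ\gamma)$, so the degree is at most $m$. The same holds for the submodule $E_{k,m}$ of polynomials invariant under reparametrizations tangent to the identity. We use the same symbols for the associated bundles.
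\end{Ex}

\subsection{The length of a linear form}

Let $\phi\in E^*$. We call an ideal $I\subset M$ of $A$ \emph{admissible} for $\phi$ if
\[
\phi(f\cdot e)=\phi(f'\cdot e)\quad\text{for all $e\in E$ and all $f,f'\in M^n$ with $f-f'\in I^{\oplus n}$.}
\]
A sum of admissible ideals is admissible, so there is a largest one, denoted by $I_\phi$.

\begin{Def}\label{def:length}
The \emph{length} of $\phi$ is $\ell(\phi)=\dim A/I_\phi$.
\end{Def}

The length is invariant under $G$ and under scaling, so it is defined at the points of $\P(E_X)$. It does not change when $\phi$ is pulled back by a surjection of modules.

\begin{Ex}
If $E=S^qV$, then $\phi$ is a symmetric tensor, and $\ell(\phi)-1$ is its number of essential variables. If $E=M$, then $\phi(g)=(p(\partial)g)(0)$ for a non-zero polynomial $p$ without constant term. In this case $\ell(\phi)$ is the dimension of the space spanned by $p$ and its derivatives of all orders.
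\end{Ex}

\begin{Prop}\label{prop:pairing}
Let $E$ be a polynomial jet module of degree at most $p$.
\begin{enumerate}
\item $E$ is a quotient of a finite direct sum of modules $M^{\otimes q}$ with $1\leq q\leq p$.
\item There are a finite direct sum $T$ of modules $M^{\otimes q}$ with $0\leq q\leq p$, and a $G$-morphism $\beta:M\otimes T\to E$, such that the bilinear form $\phi\circ\beta$ has rank $\ell(\phi)-1$ for every $\phi\in E^*$.
\end{enumerate}
In particular, the sets $\{\phi\ ;\ \ell(\phi)\leq r\}$ are Zariski closed.
\end{Prop}

\begin{proof}
For $g\in M$, let $g^{[i]}\in M^n$ have $i$-th entry $g$ and all other entries zero. For $e$ in a basis of $E$, $1\leq q\leq p$ and $1\leq i_1,\dots,i_q\leq n$, consider
\[
\psi:M^{\otimes q}\to E,\qquad \psi(g_1\otimes\dots\otimes g_q)=D^q\Phi_e(0)\bigl(g_1^{[i_1]},\dots,g_q^{[i_q]}\bigr).
\]
These finitely many maps are equivariant, because $\Phi_e$ is equivariant and $G$ acts linearly on $M^n$. By Taylor's formula, the sum of their images contains each $e=\Phi_e(\mathrm{id})$. This proves (1).

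The polynomial $\phi\circ\Phi_e$ is invariant under translation by $I^{\oplus n}$ exactly when its derivatives along $I^{\oplus n}$ vanish identically. Expanding these derivatives at $0$, we see that $I$ is admissible if and only if
\[
\phi\circ\psi\bigl(I\otimes M^{\otimes(q-1)}\bigr)=0\quad\text{for all }\psi.
\]
Put $T=\bigoplus_\psi A\otimes M^{\otimes(q-1)}$. It has the required form since $A=\C\oplus M$. On the summand indexed by $\psi$, define $\beta(g\otimes g'\otimes w)=\psi(gg'\otimes w)$. The set of $g\in M$ with $\phi\circ\beta(g\otimes T)=0$ is an ideal. By the criterion above it is admissible and contains every admissible ideal, so it equals $I_\phi$. The rank of $\phi\circ\beta$ is thus $\dim M/I_\phi=\ell(\phi)-1$.
\end{proof}

\subsection{Length and Schur modules}

\begin{Lem}\label{lem:rows}
If $\ell(\phi)\leq k+1$, then $\phi$ vanishes on every $\GL_n$-submodule $S^\lambda V\subset E$ such that $\lambda$ has more than $k$ rows.
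\end{Lem}

\begin{proof}
Identify $V$ with the span of $z_1,\dots,z_n$. The subspace $V\cap I_\phi$ has codimension at most $k$ in $V$. Let $\pi$ be a projector of $V$ with this kernel, viewed as a linear substitution. Then $\pi(z_i)-z_i\in I_\phi$ for all $i$, so $\phi(e)=\phi(\pi\cdot e)$ for all $e$. An endomorphism of $V$ of rank at most $k$ acts as zero on $S^\lambda V$.
\end{proof}

\begin{Prop}\label{prop:min}
Let $E\neq0$, and let $k$ be the least number of rows of a diagram $\lambda$ such that $S^\lambda V$ is a quotient of the $G$-module $E$. Then the least length of a non-zero linear form on $E$ is $k+1$.
\end{Prop}

\begin{proof}
Take a quotient $S^\lambda V$ with $k$ rows and a quotient $V\to V'$ of dimension $k$. Then $S^\lambda V'\neq0$. For a non-zero form pulled back from $S^\lambda V'$, the ideal $\ker(M\to V')$ is admissible. Its length is therefore at most $k+1$.

Conversely, let $\ell$ be the least length. The forms of length $\ell$ make up a non-empty closed $G$-stable subset of $\P(E)$. By Borel's fixed point theorem, one of them, say $\phi$, is fixed by $U$ and is an eigenvector of a Borel subgroup of $\GL_n$. It generates an irreducible $G$-submodule of $E^*$, so it factors through a quotient $S^\lambda V$. Lemma \ref{lem:rows} shows that $\lambda$ has at most $\ell-1$ rows. Hence $k\leq\ell-1$.
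\end{proof}

\section{Positivity of exterior powers of the bundle of jets}\label{sec:pos}

\subsection{Conventions}

We work over $\C$. Projective bundles and Grassmann bundles parametrize quotients. For a line bundle $D$ on a projective variety we set
\[
\B(D)=\bigcap_{m\geq1}\Bs(D^m),\qquad \B_+(D)=\bigcap_{m\geq1}\B(D^m\otimes H^{-1}),
\]
where $H$ is any ample line bundle. Then $\B(D)\subset\B_+(D)$, and $D$ is ample exactly when $\B_+(D)$ is empty. We refer to \cite{Laz04} for the standard properties of ample and nef vector bundles.

In this section, $Y$ is a projective manifold of dimension $N$, $L$ is a very ample line bundle on $Y$, and $1\leq c<N$. We write $M_Y$ for the bundle with fibres $\m_{Y,x}/\m_{Y,x}^{s+1}$. Its rank is $R=\binom{N+s}{s}-1$.

\begin{Lem}\label{lem:gg}
The bundle $M_Y\otimes L^{2s}$ is globally generated. So is $M_X\otimes L^{2s}$ for every smooth subvariety $X\subset Y$.
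\end{Lem}

\begin{proof}
Let $0\neq\tau\in H^0(Y,L)$, $\sigma\in H^0(Y,L^s)$ and $g=\sigma/\tau^s$. The rational section $x\mapsto[g-g(x)]$ of $M_Y$ involves at most $s$ derivatives of $g$, so it becomes regular after multiplication by $\tau^{2s}$. Since $L^s$ generates $s$-jets, these sections span the fibre wherever $\tau\neq0$. Finally, $M_X$ is a quotient of $M_Y|_X$.
\end{proof}

Our aim is the following statement.

\begin{Theo}\label{thm:wedge}
Let $r,s,a\geq1$ with $(r+1)c\geq N$ and $r<\binom{N-c+s}{s}$. There is an integer $d_0=d_0(N,c,r,s,a)$ with the following property. If $d_1,\dots,d_c\geq d_0$ and $X$ is the intersection of general members of $|L^{d_1}|,\dots,|L^{d_c}|$, then $\bigwedge^rM_X\otimes L^{-a}$ is ample.
\end{Theo}

Let $\G\to Y$ be the Grassmann bundle of rank $r$ quotients of $M_Y$, with universal quotient $\mathcal Q$. A point $(x,Q)\in\G$ defines a surjective linear map
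\[
q:\O_{Y,x}\longrightarrow\widehat Q:=\C\oplus Q,\qquad g\longmapsto\bigl(g(x),[g-g(x)]\bigr),
\]
which vanishes on $\m_x^{s+1}$. For any tuple $F=(F_1,\dots,F_c)$ with $F_j\in H^0(Y,L^{d_j})$, put
\[
\G_F=\bigl\{(x,Q)\in\G\ ;\ q\text{ vanishes on the ideal of $\O_{Y,x}$ generated by }F_1,\dots,F_c\bigr\}.
\]
This condition is closed in $(x,Q,F)$. If $F$ defines a smooth complete intersection $X$, then $\G_F$ is the Grassmann bundle of rank $r$ quotients of $M_X$. We shall prove positivity on $\G_F$ for a special $F$, whose zero scheme is allowed to be singular.

\subsection{Two lemmas on products of projective spaces}

On a product of projective spaces, $H$ denotes $\O(1,\dots,1)$. Fix an integer $\delta\geq1$. Both lemmas are standard, and we include their proofs.

\begin{Lem}\label{lem:cut}
Let $Z$ be a projective scheme of dimension at most $k$. For $1\leq i\leq k$, let $Z\to\Pi_i$ be a finite morphism to a product of projective spaces. The tuples $(P_i)\in\prod_iH^0(\Pi_i,H^\delta)$ with infinitely many common zeros on $Z$ form a closed subset of codimension at least $\delta+1$.
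\end{Lem}

\begin{proof}
The subset is closed by semicontinuity of the fibre dimension. For a tuple in it, let $i$ be the first index such that $Z\cap\{P_1=\dots=P_i=0\}$ has dimension greater than $k-i$. Then $P_i$ vanishes on a positive-dimensional component of $Z\cap\{P_1=\dots=P_{i-1}=0\}$. The image of this component in $\Pi_i$ is infinite, and any $\delta+1$ points impose independent conditions on $H^\delta$. For fixed $P_1,\dots,P_{i-1}$, the form $P_i$ thus lies in a finite union of subspaces of codimension at least $\delta+1$. The bound follows by stratifying according to $i$.
\end{proof}

\begin{Lem}\label{lem:bezout}
Let $\Pi$ be a product of projective spaces of dimension at most $2N$. Let $C$ be a smooth projective curve with a line bundle $\Theta$ of non-negative degree, and let $\gamma:C\to\Pi$ be a morphism. Assume that the graph of $\gamma$ is an irreducible component of the common zero set of some sections of $\Theta\boxtimes H^\delta$. Then
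\[
\deg\gamma^*H\leq\kappa\deg\Theta,\qquad\text{where }\kappa=2N\,(2N)!\,\delta^{2N-1}.
\]
\end{Lem}

\begin{proof}
Let $e=\dim\Pi$, which we may assume positive. Let $\Gamma$ be the graph and put $D=\Theta\boxtimes H^\delta$. Both $D$ and $H$ are nef on $Z_0=C\times\Pi$.

Suppose that $Z_i\supset\Gamma$ is irreducible of dimension $e+1-i\geq2$. One of the given sections is not identically zero on $Z_i$. Let $Z_{i+1}$ be a component of its zero divisor on $Z_i$ that contains $\Gamma$. By nefness,
\[
D^{e-i-1}\cdot H\cdot Z_{i+1}\leq D^{e-i}\cdot H\cdot Z_i.
\]
Since $Z_e=\Gamma$, we get $H\cdot\Gamma\leq D^e\cdot H=e\,\delta^{e-1}(H^e)\deg\Theta$. It remains to note that $(H^e)\leq e!$ on $\Pi$.
\end{proof}

\subsection{Equations of Fermat type}\label{subsec:fermat}

Let $a'\geq1$ be an integer. We take $\delta=2N+rR$, with $\kappa$ as in Lemma \ref{lem:bezout}, and set
\[
b=\delta+s(N+2)+2sr,\qquad \rho=(2\kappa+1)(a'+b),\qquad m_0=2c\kappa^2\delta\rho.
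\]
Assume that
\begin{equation}\label{eq:degrees}
d_j\geq s+\delta(\rho+m_0)\quad\text{for }1\leq j\leq c.
\end{equation}
We can then write
\[
d_j=\varepsilon_j+\delta(m_j+\rho),\qquad s\leq\varepsilon_j<s+\delta,\qquad m_j\geq m_0.
\]
Note that $\rho$ and the $m_j$ are greater than $s$.

Choose sections $\tau_0,\dots,\tau_N\in H^0(Y,L)$ without common zero. Since $c\leq N\leq(r+1)c$, there is a partition
\[
\{1,\dots,N\}=B_1\sqcup\dots\sqcup B_c,\qquad 1\leq|B_j|\leq r+1.
\]
The index $0$ belongs to no block. We consider the sections
\begin{equation}\label{eq:fermat}
F_j=\sum_{K,I}\sigma_{j,K,I}\,\tau^{m_jK+\rho I},\qquad \sigma_{j,K,I}\in H^0(Y,L^{\varepsilon_j}).
\end{equation}
The sum runs over the multi-indices $K,I\in\N^{N+1}$ with $|K|=|I|=\delta$ such that $K$ is supported in $B_j$.

We attach a polynomial system to each point $(x,Q)\in\G$. Put
\[
J=\{i\ ;\ \tau_i(x)\neq0\},\qquad J_j=J\cap B_j,\qquad S=\{j\ ;\ J_j\neq\emptyset\}.
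\]
Let $i_0=\min J$ and $u_i=\tau_i/\tau_{i_0}$. We write $\P^J$ for the projective space with homogeneous coordinates indexed by $J$, and similarly for $J_j$. For $j\in S$, define a $\widehat Q$-valued form of bidegree $(\delta,\delta)$ on $\P^{J_j}\times\P^J$ by
\begin{equation}\label{eq:P}
P_j(y,z)=\sum_{K,I}\frac{q\bigl(\sigma_{j,K,I}\,\tau_{i_0}^{-\varepsilon_j}\,u^{m_jK+\rho I}\bigr)}{u(x)^{m_jK+\rho I}}\;y^Kz^I.
\end{equation}
Here the sum is restricted to those $K$ and $I$ that are supported in $J$. Consider the points
\[
y_j(x)=[\tau_i(x)^{m_j}]_{i\in J_j},\qquad z(x)=[\tau_i(x)^\rho]_{i\in J}.
\]
The terms of \eqref{eq:fermat} that are omitted from \eqref{eq:P} vanish to order greater than $s$ at $x$, so $q$ kills them. The value of $P_j$ at $y=u(x)^{m_j}$, $z=u(x)^\rho$ is therefore $q(F_j/\tau_{i_0}^{d_j})$. It follows that
\begin{equation}\label{eq:solution}
P_j\bigl(y_j(x),z(x)\bigr)=0\quad\text{for all }j\in S,\text{ if }(x,Q)\in\G_F.
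\end{equation}

Let $\Lambda_x\subset\P^J$ be the linear subspace defined by
\begin{equation}\label{eq:lambda}
\tau_i(x)^\rho z_{i'}=\tau_{i'}(x)^\rho z_i\qquad(i,i'\in J_j,\ j\in S).
\end{equation}
It contains $z(x)$. The corresponding vector space has one parameter for each $j\in S$, and one more if $0\in J$. Hence $\dim\Lambda_x\leq|S|$. Finally, set
\[
\Sigma(x,Q)=\Bigl\{\bigl((y_j)_{j\in S},z\bigr)\in\prod_{j\in S}\P^{J_j}\times\Lambda_x\ ;\ P_j(y_j,z)=0\text{ for all }j\in S\Bigr\}.
\]

\begin{Lem}\label{lem:finite}
For a general choice of the sections $\sigma_{j,K,I}$, the set $\Sigma(x,Q)$ is finite for every $(x,Q)\in\G$.
\end{Lem}

\begin{proof}
Fix $(x,Q)$. The bundle $L^{\varepsilon_j}$ generates $s$-jets, and the monomials in $u$ that occur in \eqref{eq:P} are units at $x$. The linear map $(\sigma_{j,K,I})\mapsto(P_j)_{j\in S}$ is thus onto the space of all tuples of $\widehat Q$-valued forms of bidegree $(\delta,\delta)$. We bound the codimension of the bad tuples in that space. Choose a basis of $\widehat Q$, and write $P_j=(P_{j,0},\dots,P_{j,r})$. Put $k_j=|J_j|-1\leq r$.

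Fix $j\in S$ and $z\in\Lambda_x$. By Lemma \ref{lem:cut}, outside a subset of codimension at least $\delta+1$, the forms $P_{j,1}(\cdot,z),\dots,P_{j,k_j}(\cdot,z)$ have finitely many common zeros in $\P^{J_j}$. Now let $j$ and $z$ vary. Outside a subset of codimension at least $\delta+1-N$, the scheme
\[
Z=\{P_{j,i}=0\ ;\ j\in S,\ 1\leq i\leq k_j\}\subset\prod_{j\in S}\P^{J_j}\times\Lambda_x
\]
is finite over $\Lambda_x$. In that case $\dim Z\leq|S|$, and each projection $Z\to\P^{J_j}\times\P^J$ is finite. Apply Lemma \ref{lem:cut} to $Z$ and the $|S|$ forms $P_{j,0}$, which have not been used so far. Outside a further subset of codimension at least $\delta+1$, they have finitely many common zeros on $Z$.

The pairs $\bigl((x,Q),(\sigma_{j,K,I})\bigr)$ for which $\Sigma(x,Q)$ is infinite form a constructible set. We have shown that its fibres over $\G$ have codimension at least
\[
\delta+1-N>N+r(R-r)=\dim\G.
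\]
This set therefore does not dominate the space of coefficients.
\end{proof}

\subsection{Degrees of quotients along curves}

We fix coefficients as in Lemma \ref{lem:finite}, and let $F$ be given by \eqref{eq:fermat}.

\begin{Prop}\label{prop:nef}
The line bundle $\det\mathcal Q\otimes L^{-a'}$ is nef on $\G_F$.
\end{Prop}

\begin{proof}
A morphism from a smooth projective curve $C$ to $\G_F$ consists of a map $\nu:C\to Y$ and a rank $r$ quotient bundle $Q$ of $\nu^*M_Y$. Put $h=\deg\nu^*L$. We must show that $\deg Q\geq a'h$. If $h=0$, then $Q$ is globally generated and this is clear. Assume $h>0$.

Let $J=\{i\ ;\ \nu^*\tau_i\not\equiv0\}$. This is the set $J$ attached to a general point of $C$, and we define $J_j$, $S$ and $i_0$ accordingly. The sections $\nu^*\tau_i$, $i\in J$, have no common zero, so the map $z:C\to\P^J$ has degree $\rho h$. For $j\in S$, let $\pi_j:C\to\P^{J_j}$ be the morphism extending $[\tau_i]_{i\in J_j}$, and let $h_j=\deg\pi_j^*\O(1)$. The map $y_j$ then has degree $m_jh_j$.

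\smallskip
\emph{Step 1: the coefficients of $P_j$.} These are rational sections of $\widehat Q=\O_C\oplus Q$. We bound their poles independently of $\rho$ and $m_j$. Choose a local frame of $L$ near a point of $\nu(C)$. In this frame $\tau_i$ and $\sigma_{j,K,I}$ become functions $t_i$ and $\sigma$. At a general $x\in\nu(C)$, the coefficient in \eqref{eq:P} is the image under $q$ of
\[
t_{i_0}(x)^{-\varepsilon_j}\,\sigma\prod_{i\in J}\Bigl(1+\frac{t_i-t_i(x)}{t_i(x)}\Bigr)^{e_i},
\]
for certain integers $e_i$. Modulo $\m_x^{s+1}$, each binomial series stops at order $s$. The coefficient thus becomes regular after multiplication by $\tau_{i_0}^{\varepsilon_j}\prod_{i\in J}\tau_i^s$. Multiplying by a further power of $\tau_{i_0}$, we may regard the coefficients of all the $P_j$ as regular sections of $\widehat Q\otimes\nu^*L^{\delta+s(N+2)}$.

By Lemma \ref{lem:gg}, the bundle $\widehat Q\otimes\nu^*L^{2s}$ is globally generated. Hence so is its $r$-th exterior power, which is $\widehat Q^*\otimes\det Q\otimes\nu^*L^{2sr}$. Pair $P_j$ with all the sections of this last bundle. We obtain scalar forms of bidegree $(\delta,\delta)$ with coefficients in
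\[
\Theta=\det Q\otimes\nu^*L^b.
\]
Over a general point of $C$, they have the same common zeros as $P_j$. The bundle $\Theta$ is globally generated, of degree $\theta=\deg Q+bh\geq0$.

\smallskip
\emph{Step 2: a bound for $h_j$.} Substitute $z_i=\nu^*\tau_i^\rho$ in the scalar forms attached to $P_j$. This gives sections of $(\Theta\otimes\nu^*L^{\delta\rho})\boxtimes\O(\delta)$ on $C\times\P^{J_j}$. They vanish on the graph of $y_j$, by \eqref{eq:solution}.

Over a general point of $C$ they have finitely many common zeros. Indeed, any such zero, together with $z(x)$ and the points $y_{j'}(x)$ for $j'\neq j$, is a point of $\Sigma(x,Q)$. The graph is therefore a component of their zero set, and Lemma \ref{lem:bezout} gives
\begin{equation}\label{eq:one}
m_jh_j\leq\kappa(\theta+\delta\rho h).
\end{equation}

\smallskip
\emph{Step 3: a bound for $h$.} We now work on $C\times\Pi$, where $\Pi=\prod_{j\in S}\P^{J_j}\times\P^J$ has dimension at most $2N$. After removal of their common zeros on $C$, the equations \eqref{eq:lambda} of the block $J_j$ have coefficients in the globally generated bundle $\pi_j^*\O(\rho)$, of degree $\rho h_j$. Put
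\[
\Theta'=\Theta\otimes\bigotimes_{j\in S}\pi_j^*\O(\rho).
\]
Multiply these equations and the scalar forms of Step 1 by all sections of the missing factors of $\Theta'$, and by all monomials of the missing multidegree. We obtain sections of $\Theta'\boxtimes H^\delta$. Over a general point of $C$, their common zero set is the finite set $\Sigma(x,Q)$. The graph of $((y_j),z)$ is thus a component of their zero set. Its degree is at least $\rho h$, so Lemma \ref{lem:bezout} gives
\begin{equation}\label{eq:two}
\rho h\leq\kappa\Bigl(\theta+\rho\sum_{j\in S}h_j\Bigr).
\end{equation}

By \eqref{eq:one} and the choice of $m_0$,
\[
\kappa\rho\sum_{j\in S}h_j\leq\frac{c\kappa^2\rho}{m_0}(\theta+\delta\rho h)=\frac{\theta+\delta\rho h}{2\delta}\leq\frac{\theta+\rho h}{2}.
\]
Inserting this in \eqref{eq:two} yields $\rho h\leq(2\kappa+1)\theta$. By the choice of $\rho$, this means $\theta\geq(a'+b)h$, that is, $\deg Q\geq a'h$.
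\end{proof}

\subsection{General complete intersections}

\begin{proof}[Proof of Theorem \ref{thm:wedge}]
Put $a''=r(a+1+2sr)$. We apply the construction above with $a'=a''+1$, and take for $d_0$ the right-hand side of \eqref{eq:degrees}.

The bundle $\det\mathcal Q\otimes L^e$ is ample on $\G$ for large $e$. Together with Proposition \ref{prop:nef}, this shows that $\det\mathcal Q\otimes L^{-a''}$ is ample on $\G_F$ for our special $F$. The sets $\G_F$ are the fibres of a proper morphism to the space of all tuples $F$. By openness of ampleness \cite[Theorem 1.2.17]{Laz04}, the same bundle is ample on $\G_F$ for general $F$. Such an $F$ defines a smooth complete intersection $X$. Thus, for every smooth projective curve $\nu:C\to X$ and every rank $r$ quotient bundle $Q$ of $\nu^*M_X$,
\begin{equation}\label{eq:quot}
\deg Q\geq a''h,\qquad\text{where }h=\deg\nu^*L.
\end{equation}

Now let $\bigwedge^r\nu^*M_X\to D$ be a quotient line bundle. A non-zero alternating $r$-form has a contraction map of rank at least $r$. Hence
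\[
\nu^*M_X\longrightarrow\mathcal Hom\Bigl(\textstyle\bigwedge^{r-1}\nu^*M_X,\,D\Bigr)
\]
has generic rank at least $r$. The bundle $\bigwedge^{r-1}M_X\otimes L^{2s(r-1)}$ is globally generated. Evaluating on $r$ suitable sections of it, we get a map
\[
\nu^*M_X\longrightarrow\bigl(D\otimes\nu^*L^{2s(r-1)}\bigr)^{\oplus r}
\]
of generic rank $r$. Its image is a rank $r$ quotient bundle of $\nu^*M_X$, of degree at most $r(\deg D+2s(r-1)h)$. By \eqref{eq:quot}, $\deg D\geq(a+1)h$. Therefore $\bigwedge^rM_X\otimes L^{-a-1}$ is nef, and $\bigwedge^rM_X\otimes L^{-a}$ is ample.
\end{proof}

\section{Description of the base loci}\label{sec:base}

Let $E\neq0$ be a polynomial jet module in $n=N-c$ variables, of order $s$ and degree $p$. Put $r=\lceil n/c\rceil$. An integer $\ell$ is less than $N/c$ if and only if $\ell\leq r$. We consider the closed subset
\[
\mathcal Z(E_X)=\{[\phi]\in\P(E_X)\ ;\ \ell(\phi)\leq r\}.
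\]

\subsection{Forms of small length}

\begin{Prop}\label{prop:small}
For every smooth complete intersection $X\subset\P^N$ of codimension $c$ and every $m\geq1$, all sections of $\O_{\P(E_X)}(m)$ vanish on $\mathcal Z(E_X)$.
\end{Prop}

\begin{proof}
Let $E'$ be the quotient of $S^mE$ by the submodule of polynomials that vanish at all $\phi\in E^*$ of length at most $r$. It is a polynomial jet module. Evaluation at such a $\phi$ is a linear form on $E'$ for which $I_\phi$ is admissible, so its length is at most $r$. By construction, these evaluations separate the elements of $E'$. Lemma \ref{lem:rows} then shows that each composition factor $S^\lambda V$ of $E'$ has at most $r-1$ rows.

The first $c$ columns of such a diagram contain at most $(r-1)c<n$ boxes. Theorem \ref{BR}, applied to the graded pieces of a composition series, gives $H^0(X,E'_X)=0$. Every section of $S^mE_X$ thus maps to zero in $E'_X$, which is the assertion.
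\end{proof}

\subsection{Forms of large length}

\begin{Prop}\label{prop:large}
Let $Y$ be a projective manifold of dimension $N$, with a very ample line bundle $L$. Let $X$ be the intersection of general members of $|L^{d_1}|,\dots,|L^{d_c}|$, where $d_j\geq d_0(N,c,r,s,2spr)$ for all $j$. Then, for each $[\phi]\notin\mathcal Z(E_X)$, there are $m\geq1$ and a section of $\O_{\P(E_X)}(m)\otimes L^{-1}$ that does not vanish at $[\phi]$. Consequently
\[
\B_+\bigl(\O_{\P(E_X)}(1)\bigr)\subset\mathcal Z(E_X).
\]
\end{Prop}

\begin{proof}
Let $\beta:M\otimes T\to E$ be as in Proposition \ref{prop:pairing}, and let $\pi:\P(E_X)\to X$ be the projection. We obtain a pairing $\pi^*M_X\otimes\pi^*T_X\to\O(1)$. Its minors of size $r$ define a morphism
\[
\pi^*\mathcal F\longrightarrow\O(r),\qquad\text{where }\mathcal F=\textstyle\bigwedge^rM_X\otimes\bigwedge^rT_X.
\]
At $[\phi]$ the pairing has rank $\ell(\phi)-1\geq r$, so this morphism is surjective there.

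By Lemma \ref{lem:gg}, the bundle $T_X\otimes L^{2sp}$ is globally generated, hence so is $\bigwedge^rT_X\otimes L^{2spr}$. By Theorem \ref{thm:wedge}, the bundle $\bigwedge^rM_X\otimes L^{-2spr}$ is ample. Their tensor product $\mathcal F$ is therefore ample, and $S^l\mathcal F\otimes L^{-1}$ is globally generated for large $l$. One of its sections maps to a section $\omega$ of $\O(lr)\otimes\pi^*L^{-1}$ that does not vanish at $[\phi]$.

Choose $e\geq1$ such that $H=\O(1)\otimes\pi^*L^e$ is ample. Then $\omega^e$ is a section of $\O(elr+1)\otimes H^{-1}$, so $[\phi]\notin\B_+(\O(1))$.
\end{proof}

\subsection{The main statements}

\begin{Theo}\label{thm:base}
Let $X\subset\P^N$ be a general complete intersection of degrees $d_1,\dots,d_c\geq d_0(N,c,r,s,2spr)$. Then
\[
\B\bigl(\O_{\P(E_X)}(1)\bigr)=\B_+\bigl(\O_{\P(E_X)}(1)\bigr)=\mathcal Z(E_X).
\]
In particular, either $\O_{\P(E_X)}(1)$ is big, or $H^0(X,S^mE_X)=0$ for all $m\geq1$.
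\end{Theo}

\begin{proof}
Propositions \ref{prop:small} and \ref{prop:large} give $\mathcal Z(E_X)\subset\B(\O(1))\subset\B_+(\O(1))\subset\mathcal Z(E_X)$. The two alternatives correspond to $\mathcal Z(E_X)\neq\P(E_X)$ and $\mathcal Z(E_X)=\P(E_X)$.
\end{proof}

\begin{Theo}\label{thm:ample}
The following are equivalent.
\begin{enumerate}
\item $E_X$ is ample for some smooth complete intersection $X\subset\P^N$ of codimension $c$.
\item $E_X$ is ample for a general such $X$, whenever all the degrees are large enough.
\item For every quotient $S^\lambda V$ of the $G$-module $E$, the diagram $\lambda$ has at least $n/c$ rows.
\end{enumerate}
\end{Theo}

\begin{proof}
By Proposition \ref{prop:min}, condition (3) says that $\mathcal Z(E_X)$ is empty. Thus (1) implies (3) by Proposition \ref{prop:small}, and (3) implies (2) by Proposition \ref{prop:large}. Clearly (2) implies (1).
\end{proof}

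\section{Applications}\label{sec:app}

In this section, $X\subset\P^N$ is a smooth complete intersection of codimension $c$, and $L=\O_X(1)$.

\subsection{The base locus of Green--Griffiths jet differentials}

For a $k$-jet $\gamma:(\C,0)\to(X,x)$, let $\ell(\gamma)$ be the dimension of the image of $\gamma^*:\O_{X,x}\to\C[t]/(t^{k+1})$. It equals $k+1$ when $\gamma'(0)\neq0$.

\begin{Theo}\label{thm:GG}
Let $k\geq1$.
\begin{enumerate}
\item If $\ell(\gamma)<N/c$, then every global section of $E^{GG}_{k,m}$, $m\geq1$, vanishes at $\gamma$.
\item Assume that $X$ is general, with all degrees large in terms of $N$ and $k$. If $\ell(\gamma)\geq N/c$, then some global section of some $E^{GG}_{k,m}\otimes L^{-1}$ does not vanish at $\gamma$.
\end{enumerate}
\end{Theo}

\begin{proof}
Choose coordinates at $x$, and let $\phi$ be the evaluation at $\gamma$ on $E^{GG}_{k,m}$. We have $\phi(f\cdot P)=P(f\circ\gamma)$, so the ideal $\ker\gamma^*$ is admissible. Thus either $\phi=0$ or $\ell(\phi)\leq\ell(\gamma)$. Now (1) follows from Proposition \ref{prop:small}.

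For (2), take $m=k!$ and let $g\in I_\phi$. For $1\leq j\leq k$, let $P$ be the $(m/j)$-th power of the $j$-th derivative of the first coordinate. Comparing $f=(g,0,\dots,0)$ with $f'=0$ gives $(g\circ\gamma)^{(j)}(0)=0$. Hence $I_\phi=\ker\gamma^*$. In particular $\phi\neq0$ and $\ell(\phi)=\ell(\gamma)$. Proposition \ref{prop:large} provides a section of $S^lE^{GG}_{k,m}\otimes L^{-1}$ that is non-zero at $[\phi]$. Its image in $E^{GG}_{k,lm}\otimes L^{-1}$ under multiplication does not vanish at $\gamma$.
\end{proof}

For regular jets this recovers the threshold of \cite{Div08,Bro17,Den20}. On a general surface of large degree in $\P^3$, the base locus consists of the jets with $\ell(\gamma)\leq2$. In local coordinates, these are the jets $\gamma(t)=x+\chi(t)v$, where $v$ is a constant vector and $\chi^2\equiv0$ modulo $t^{k+1}$.

\subsection{Ample bundles of invariant jet differentials}

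Take $s=k$ and put $k'=k(k+1)/2$. The Wronskians of \cite{Bro17} define a morphism of modules
\[
\textstyle\bigwedge^kM\longrightarrow E_{k,k'},\qquad g_1\wedge\dots\wedge g_k\longmapsto\Bigl(\gamma\mapsto\det\bigl((g_i\circ\gamma)^{(j)}(0)\bigr)_{1\leq i,j\leq k}\Bigr).
\]
It is non-zero, as one sees by taking $g_i=z_1^i$. Let $W_k\subset E_{k,k'}$ be the subbundle on $X$ associated with its image.

\begin{Theo}\label{thm:inv}
Let $k\geq1$ and $\eta>0$.
\begin{enumerate}
\item If $k<N/c-1$, no non-zero subbundle of any $E_{k,m}$, $m\geq1$, is ample.
\item Assume that $k\geq N/c-1$ and that $X$ is general, with all degrees large in terms of $N$, $k$ and $\eta$. Then $W_k$ is ample. For all large $m$, the bundle $E_{k,m}$ has an ample natural subbundle of rank at least $(1-\eta)\rk E_{k,m}$.
\end{enumerate}
\end{Theo}

\begin{proof}
(1) Suppose that $0\neq\mathcal F\subset E_{k,m}$ is ample. Then $S^l\mathcal F$ is globally generated for large $l$, and its image in $E_{k,lm}$ is non-zero. So $E_{k,lm}$ has a non-zero section. Since $\ell(\gamma)\leq k+1<N/c$ for every $k$-jet $\gamma$, this contradicts Theorem \ref{thm:GG}(1).

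(2) Choose an integer $a>2kk'$ such that $(1-2kk'/a)^{k(n-1)}>1-\eta$. By Theorem \ref{thm:wedge} with $r=s=k$, the bundle $\bigwedge^kM_X\otimes L^{-a}$ is ample. Hence its quotient $W_k\otimes L^{-a}$ is ample, and so is $W_k$.

For large $m$, put $j=\lceil2km/a\rceil$ and $m'=m-jk'\geq1$. By Example \ref{ex:GG}, Proposition \ref{prop:pairing}(1) and Lemma \ref{lem:gg}, the bundle $E_{k,m'}\otimes L^{2km'}$ is globally generated. Since $ja\geq2km'$, the bundle
\[
S^jW_k\otimes E_{k,m'}=S^j(W_k\otimes L^{-a})\otimes(E_{k,m'}\otimes L^{ja})
\]
is ample. Its image under multiplication is an ample natural subbundle of $E_{k,m}$. Multiplication by a non-zero polynomial is injective, so this subbundle has rank at least $\rk E_{k,m'}$.

By \cite[Theorem 6.8]{Dem97}, the fibre of $E_{k,m}$ is the space of sections of the $m$-th power of a big line bundle on the fibre of the Semple tower, a projective manifold of dimension $k(n-1)$. The volume of a big line bundle is a limit \cite[Example 11.4.7]{Laz04}, so $\rk E_{k,m}/m^{k(n-1)}$ converges to a positive number. Therefore
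\[
\lim_{m\to\infty}\frac{\rk E_{k,m'}}{\rk E_{k,m}}=\Bigl(1-\frac{2kk'}{a}\Bigr)^{k(n-1)}>1-\eta.\qedhere
\]
\end{proof}

\end{document}
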